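# The Central Limit Theorem for the SINR at the LMMSE Estimator Output: Exact Range and Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian approximation of the Signal to Interference plus Noise Ratio (SINR) of the Linear Minimum Mean Squared Error (LMMSE) receiver, with $N$ receive dimensions, $K\asymp N$ interferers and noise variance $\rho$. Kammoun, Kharouf, Hachem and Najim proved a Central Limit Theorem (CLT) for a variance profile, a fixed $\rho$ and entries with eight moments. We give each user its own correlation matrix and assume four moments. When these matrices are well conditioned, we let $\rho$ be arbitrarily small at every load, including $N=K$. The CLT then holds if and only if $d=|N-K|+K\sqrt\rho$ tends to infinity. We bound the Kolmogorov distance from above and below. It is $O(d^{-1/2})$ under a sixth moment, and this order is attained for Gaussian entries. At fixed $\rho$, four moments are necessary for the CLT and six are necessary for this rate.

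**Keywords:** Berry–Esseen bound, CDMA, Central Limit Theorem, LMMSE, Martingales, MIMO, Random Matrix Theory.

## I. Introduction

A receiver observes $r=\sum_{k=0}^K s_ky_k+n\in\mathbb C^N$, where the symbols $s_k$ are uncorrelated with unit power and $n$ is white noise of variance $\rho>0$. With $Y=[y_1\cdots y_K]$, the LMMSE estimate of $s_0$ has SINR
$$\beta=y_0^*(YY^*+\rho I)^{-1}y_0 .\tag{1}$$
We consider the channel model
$$y_k=K^{-1/2}B_kw_k,\qquad D_k=B_kB_k^*,\qquad 0\le k\le K.\tag{2}$$
The $B_k$ are deterministic $N\times N$ matrices. The entries of the vectors $w_k$ are independent copies of a centered random variable $W$ of unit variance.

For diagonal $B_k$ and fixed $\rho$, Kammoun, Kharouf, Hachem and Najim [1, Theorem 3] found deterministic $\bar\beta$ and $\Theta$ such that $\sqrt K(\beta-\bar\beta)/\Theta$ is asymptotically standard normal. They assume $\mathbb E|W|^8<\infty$ and remark that $4+\varepsilon$ moments would do. To use this for outage probabilities, one needs to know how large the error is and how small $\rho$ may be. Both answers depend on the *effective dimension*
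$$d=|N-K|+K\sqrt\rho .\tag{3}$$
Let $\mathcal E$ be the Kolmogorov distance between the normalized SINR and the standard normal law. Our main result, Theorem 2, is
$$\mathcal E+\frac1{\sqrt d}\ \asymp\ \frac1{\sqrt d}+\frac dK\,\mathbb E\Big[|W|^4\min\Big(1,\frac{\sqrt d}K|W|^2\Big)\Big].$$
If $\rho$ and $\Theta$ are bounded below, this holds for arbitrary bounded $D_k$. If the $D_k$ are well conditioned, it holds uniformly as $\rho\to0$, and the CLT fails whenever $d$ stays bounded.

### Applicative contexts

Diagonal $B_k$ describe the CDMA and MC-CDMA systems of [1]. In a multi-antenna uplink, $D_k$ is the receive correlation matrix of user $k$. The reduction to a variance profile in [1] needs a common eigenbasis for all users, and (2) does not. Small $\rho$ is the high Signal to Noise Ratio (SNR) regime.

### About the literature

The CLT for i.i.d. signatures is due to Tse and Zeitouni [2], with extensions in [3], [4]. The closest earlier work is [1]. Ricean channels, which we do not cover, are treated in [5]. These are limit theorems at fixed $\rho$. Sharper formulas exist for special Gaussian models [6]. For model (2), we know of no earlier result giving the rate or the admissible range of $\rho$.

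The deterministic equivalent for (2) appears in [7]. Louart [8] proves finite-dimensional resolvent bounds of the same type as our Theorem 1 at fixed $\rho$, and we claim no novelty for that case of Theorem 1. The local laws of [9] reach small spectral parameters for square matrices with a variance profile, but require all moments and lose factors $K^\varepsilon$. Upper Berry–Esseen bounds for quadratic forms with a deterministic matrix are given in [10]–[12].

### Principle of the approach

We replace the deterministic equivalents of the interferers by the true interferers one at a time. Martingale interpolations of this kind are used by Cheng and Montanari [13]. When $d\ll K$, the interpolation amplifies early errors by a factor $K/d$. We control this by revealing the users in random order. An exact identity then nearly conserves the sum of the errors, and a spectral gap controls the other directions.

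For $K>N$ we also use the barrier method of [14], [15]. Finally, we condition on $Y$ and apply Stein's method. The upper bound follows the concentration approach of [16]. The lower bound follows an idea of Hall and Barbour [17] for independent sums.

### Paper organization

Section II gives the first order estimate and Section III the main theorem. Section IV examines the assumptions. The proofs are in Section V, and three lemmas are proved in the Appendix.

### Notations

We write $\|\cdot\|$ for the spectral or Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\Phi$ for the standard normal distribution function. The positive constants $c,C$ depend only on the law of $W$ and on the number $\chi$ below. We write $a\asymp b$ if $cb\le a\le Cb$. For Hermitian matrices this refers to the positive semidefinite order $\preceq$.

## II. First Order Results: The Deterministic Approximation at Every SNR

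Fix $\chi\ge1$.

**A1.** $\mathbb EW=0$, $\mathbb E|W|^2=1$ and $\mathbb E|W|^4<\infty$. Either $\mathbb EW^2=0$, and we set $\vartheta=0$, or $W$ and all the $B_k$ are real, and we set $\vartheta=1$.

**A2.** $\chi^{-1}\le N/K\le\chi$, $\ 0<\rho\le\chi$, and $\|D_k\|\le\chi$ for $0\le k\le K$.

**A3.** Either (a) $\rho\ge\chi^{-1}$, or (b) $D_k\succeq\chi^{-1}I$ for $0\le k\le K$.

We will obtain the variance by perturbing the noise. For $s\ge0$, let $Q_s=(YY^*+\rho I+sD_0)^{-1}$ and consider the system
$$T_s=\Big(\rho I+sD_0+\frac1K\sum_{k=1}^K\frac{D_k}{1+\delta_k}\Big)^{-1},\qquad \delta_k=\frac1K\operatorname{tr}D_kT_s .\tag{4}$$
Put $m=d/(K\rho)$ if $N\ge K$, and $m=K/d$ if $N<K$. Put $\rho_*=d/(Km)$. Since $K\sqrt\rho\le d\le CK$,
$$\rho\le\rho_*\le C,\qquad m^{-1}+\rho m\asymp d/K .\tag{5}$$

**Lemma 1.** *System (4) has a unique solution with all $\delta_k\ge0$. Under A2 and A3, for $0\le s\le\rho_*$, it satisfies $T_s\asymp mI$ and $1+\delta_k\asymp m$.*

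Write $T=T_0$ and $\bar\beta=\frac1K\operatorname{tr}D_0T$, and define
$$M_s=\frac{B_0^*Q_sB_0}{Km},\qquad \bar M_s=\frac{B_0^*T_sB_0}{Km}.\tag{6}$$
Thus $\beta=m\,w_0^*M_0w_0$ and $\bar\beta=m\operatorname{tr}\bar M_0$.

**Theorem 1.** *Assume A1–A3 and let $0\le s\le\rho_*$. There is an event $\Omega$, determined by $Y$ and by independent auxiliary randomness, with $\mathbb P(\Omega^c)\le C/d$. On $\Omega$ we have $\|M_s\|\le C/d$ and $\operatorname{tr}M_s\le C$, and*
$$\mathbb E\,\mathbf 1_\Omega\Big(|\operatorname{tr}(M_s-\bar M_s)|^2+\sum_{a=1}^N|(M_s-\bar M_s)_{aa}|^2\Big)\le\frac C{d^2}.\tag{7}$$

## III. Second Order Results: The Central Limit Theorem and Its Rate

Take $s=0$ in (4). For $1\le j,k\le K$, define
$$g_k=\frac1K\operatorname{tr}D_0TD_kT,\qquad A_{jk}=\frac{\operatorname{tr}D_jTD_kT}{K^2(1+\delta_j)^2},\qquad \Delta=\operatorname{diag}\big((1+\delta_k)^2\big).$$
With $\kappa=\mathbb E|W|^4-2-\vartheta$, let
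$$\Upsilon=\frac1K\operatorname{tr}(D_0T)^2+\frac1Kg^{\mathsf T}(I-A)^{-1}\Delta^{-1}g,\qquad
\Theta^2=(1+\vartheta)\Upsilon+\frac\kappa K\sum_a(B_0^*TB_0)_{aa}^2 .\tag{8}$$
For diagonal $B_k$ and $\vartheta=0$, this is the variance in [1].

**A4.** If A3(b) does not hold, then $\Theta^2\ge\chi^{-1}$.

Set $Z=\sqrt K(\beta-\bar\beta)/\Theta$ and
$$\mathcal E=\sup_x|\mathbb P(Z\le x)-\Phi(x)|,\qquad
\mathcal L=\frac dK\,\mathbb E\Big[|W|^4\min\Big(1,\frac{\sqrt d}K|W|^2\Big)\Big].$$

**Theorem 2.** *The matrix $I-A$ is always invertible. Under A1–A4, the following hold for all $N$, $K$ and $\rho$.*

1. *$\bar\beta\asymp m$ and $\Theta^2/K\asymp m^2/d$.*
2. *The error satisfies*
$$c\,(\mathcal L+d^{-1/2})\le\mathcal E+d^{-1/2}\le C\,(\mathcal L+d^{-1/2}).\tag{9}$$
3. *$\mathcal E\ge\Phi(-C\sqrt d)$. If $W$ is Gaussian, then $\mathcal E\asymp\min(1,d^{-1/2})$.*

In the corollaries, $\chi$ and the law of $W$ are fixed along the sequence of systems.

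**Corollary 1 (range).** *Under A1, A2 and A3(b), $Z$ converges in distribution to $\mathcal N(0,1)$ if and only if $|N-K|+K\sqrt\rho\to\infty$. If $\mathbb E|W|^6<\infty$, then $\mathcal E\le Cd^{-1/2}$.*

*Proof.* Since $d\le CK$, we have $\mathcal L\le C\,\mathbb E[|W|^4\min(1,|W|^2/\sqrt d)]$. Apply parts 2 and 3 and dominated convergence. ∎

**Corollary 2 (fixed SNR).** *Assume A1, A2, A3(a) and A4, and let $K\to\infty$. Then $Z$ converges in distribution to $\mathcal N(0,1)$. Moreover, $\mathcal E=O(K^{-1/2})$ if and only if $\mathbb E|W|^6<\infty$.*

*Proof.* Here $d\asymp K$, so $\mathcal L\to0$ and $\sqrt K\mathcal L\asymp\mathbb E[|W|^4\min(\sqrt K,|W|^2)]$. The last expectation increases to $\mathbb E|W|^6$. ∎

**Remark 1.** The hypotheses of [1] imply ours for large $K$, by part 1 of [1, Theorem 3]. Corollary 2 therefore contains the CLT of [1].

**Remark 2.** Under A3(b), if $N/K$ stays away from $1$, the approximation is uniform in $\rho\in(0,\chi]$. If $N=K$, it is valid exactly when $K^2\rho\to\infty$. For Gaussian entries the error is then of order $K^{-1/2}\rho^{-1/4}$.

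## IV. Sharpness of the Assumptions

**Proposition 1.** *Assume A2, A3(a) and $\operatorname{tr}D_0\ge cK$. If $\mathbb E|W|^4=\infty$, then $\sqrt K(\beta-b_K)$ is not tight for any deterministic sequence $b_K$.*

*Proof.* Let $P=B_0^*Q_0B_0$, so that $K\beta=w_0^*Pw_0$ and $\|P\|\le C$. By Cauchy–Schwarz, $(\operatorname{tr}D_0)^2\le\operatorname{tr}P\cdot\operatorname{tr}D_0Q_0^{-1}$. Also $\mathbb E\operatorname{tr}D_0Q_0^{-1}\le CK$. So, with probability at least $1/2$, at least $cK$ diagonal entries of $P$ exceed $c$.

The off-diagonal part of $w_0^*Pw_0$ has second moment at most $CK$. For the diagonal part we use Esseen's inequality [18]: a sum of independent variables with symmetrizations $\tilde\xi_a$ lies in a given interval of length $t$ with probability at most $C(\sum_a\mathbb E\min(1,\tilde\xi_a^2/t^2))^{-1/2}$. Apply it given $Y$, with $t=R\sqrt K$ and $R$ fixed. On the event above, the sum in the bound tends to infinity because $\mathbb E|W|^4=\infty$. This excludes tightness. ∎

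Assumption A3 cannot simply be dropped. Take $N=2K$, $B_k=\operatorname{diag}(I_K,0)$ and $\rho=K^{-2}$. Then $d\ge K$, but $Z$ is that of a square system of effective dimension $1$. Hence $\mathcal E\ge c$ by Theorem 2-(3). We do not determine the right effective dimension for ill-conditioned $D_k$ at high SNR.

## V. Proofs of Theorems 1 and 2

### A. Preliminaries

Here $w$ has i.i.d. entries distributed as $W$, and matrices are real when $\vartheta=1$.

**Lemma 2.** *Let $P$ and $B$ be deterministic, with $P$ Hermitian.*

1. *$\operatorname{Var}(w^*Pw)=(1+\vartheta)\operatorname{tr}P^2+\kappa\sum_aP_{aa}^2\le C\|P\|_F^2$.*
2. *$\mathbb E\|Bw\|^4\le C\|B\|_F^4$.*
3. *If $P\succeq0$ and $t>0$, then $\mathbb P(w^*Pw\le\operatorname{tr}P-t)\le C\|P\|_F^4/t^4$.*

Let $X=|W|^2-1$, $\ \ell(t)=\mathbb E[(tX)^2\min(1,|tX|)]$ and $\ell(P)=\sum_a\ell(P_{aa})$. The function $\ell$ is nondecreasing in $|t|$, and
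$$\ell(2t)\le8\ell(t),\qquad \ell(t)\le8\ell(t')+C(t-t')^2 .\tag{10}$$
Let $h_0(x)=(2x+2)e^{-(x+2)^2/2}$. It has mean zero under $\mathcal N(0,1)$.

**Lemma 3.** *Let $0\preceq P\preceq\mu I$, and suppose that $\Xi=w^*Pw-\operatorname{tr}P$ has variance one. Then*
$$\sup_x|\mathbb P(\Xi\le x)-\Phi(x)|\le C(\ell(P)+\mu),\qquad \mathbb Eh_0(\Xi)\ge c\,\ell(P)-C\mu .$$

### B. Proof of Theorem 1

We may assume that $d$ exceeds a large constant, since otherwise $\Omega=\emptyset$ will do. Fix $s$ and write $x_k=1+\delta_k$. Set $F_0=B_0/\sqrt K$, and $F_k=\sqrt{m/(Kx_k)}\,B_k$ for $k\ge1$. Put
$$S_k=F_kF_k^*,\qquad z_k=F_kw_k,\qquad H_0=m(\rho I+sD_0),\qquad G_0=T_s/m .$$
With $k$ ranging over $1,\dots,K$,
$$G_0^{-1}=H_0+\sum_kS_k,\qquad mQ_s^{-1}=H_0+\sum_kx_kz_kz_k^*,\qquad \operatorname{tr}S_kG_0=1-\frac1{x_k}.\tag{11}$$
By Lemma 1 and (5), $\|S_0\|\le C/K$ and
$$\|S_k\|\le\frac CK,\qquad \frac1{x_k}+\|H_0\|\le\frac{Cd}K,\qquad S_k\succeq\frac cKI\ \text{ in case (b)}.\tag{12}$$

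Let $\pi$ be an independent uniform permutation of $\{1,\dots,K\}$. Put $\mathcal R_k=\{\pi(k+1),\dots,\pi(K)\}$ and $d_k=d+K-k$. At step $k$, write $J=\pi(k)$ and $G=G_{k-1}$, and define
$$R=(G^{-1}-S_J)^{-1},\quad \alpha_k=\frac1{x_J}+z_J^*Rz_J,\quad \varphi=\frac1{\max(\alpha_k,1/2)},\quad G_k=R-\varphi Rz_Jz_J^*R .$$
By the Sherman–Morrison formula and induction,
$$G_k^{-1}=H_0+\sum_{i\le k}x_i'\,z_{\pi(i)}z_{\pi(i)}^*+\sum_{l\in\mathcal R_k}S_l ,\tag{13}$$
where $0<x_i'\le x_{\pi(i)}$, with equality if $\alpha_i\ge1/2$. In particular, $G_K=Q_s/m$ if all $\alpha_i\ge1/2$.

We track the errors
$$e_k(l)=\operatorname{tr}S_l(G_k-G_0),\qquad \zeta_k=\sum_{l\in\mathcal R_k}e_k(l),\qquad V_k=\frac1{K-k}\sum_{l\in\mathcal R_k}e_k(l)^2\quad(k<K).$$
Let $\tau$ be the first $k\ge0$ at which one of the following conditions fails, with $\tau=\infty$ if none does:

- (i) $\|G_k\|\le C_0K/d_k$;
- (ii) $|e_k(l)|\le\theta$ for all $l\in\mathcal R_k$;
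- (iii) $|\zeta_k|\le d$, required only when $K-k\ge Ld$.

The constant $C_0$ is arbitrary in Steps 1–3, whose constants may depend on it. It is fixed in Step 4. The constants $\theta\le1/8$ and then $L$ are chosen in Step 2.

Step 1 estimates one increment, and Step 2 bounds the errors up to time $\tau$. Steps 3 and 4 show that stopping is unlikely.

**Step 1: One increment.** Let $k\le\tau$ and $e=e_{k-1}(J)$. The symbols $\mathbb E_k$, $\operatorname{Var}_k$ and $\mathbb P_k$ refer to $w_J$ alone.

By (i) and (12), $G\preceq R\preceq(1+C/d_k)G$. Also $\operatorname{tr}G\le CK$. In case (a) this follows from (i), and in case (b) from $\operatorname{tr}S_JG\le1+\theta$. Hence $\|R\|_F^2\le CK^2/d_k$, and the matrices $\Lambda_l=F_J^*RF_l$ satisfy
$$\|\Lambda_l\|+\|\Lambda_l\|_F^2\le C/d_k\qquad(0\le l\le K).\tag{14}$$

By (11) and Lemma 2, $\mathbb E_k\alpha_k=1+e+O(1/d_k)$ and $\operatorname{Var}_k\alpha_k\le C/d_k$. As a function of $\alpha_k$, $\varphi$ is bounded and Lipschitz, and $|\varphi-1+(\alpha_k-1)|\le2(\alpha_k-1)^2$. Using Lemma 2-(3) as well, we obtain
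$$\mathbb E_k\varphi=1-e+O(e^2+d_k^{-1}),\qquad \operatorname{Var}_k\varphi\le C/d_k,\qquad \mathbb P_k(\alpha_k<1/2)\le C/d_k^2 .\tag{15}$$

Define $\Psi(P)=\operatorname{tr}P(I+\Lambda_J)^{-1}-\varphi\,w_J^*Pw_J$. Since $R-G=RF_J(I+\Lambda_J)^{-1}F_J^*R$, every matrix $P'$ satisfies
$$\operatorname{tr}P'(G_k-G)=\Psi(F_J^*RP'RF_J).$$
Let $P$ be Hermitian and not depend on $w_J$. By Cauchy–Schwarz, both $\operatorname{tr}P(I+\Lambda_J)^{-1}-\operatorname{tr}P$ and the covariance of $\varphi$ with $w_J^*Pw_J$ are $O(d_k^{-1/2}\|P\|_F)$. Thus
$$\begin{aligned}\mathbb E_k\Psi(P)&=\big(e+O(e^2+d_k^{-1})\big)\operatorname{tr}P+O(d_k^{-1/2}\|P\|_F),\\ \operatorname{Var}_k\Psi(P)&\le C\big(\|P\|_F^2+|\operatorname{tr}P|^2/d_k\big).\end{aligned}\tag{16}$$

Let $U_{lj}=\operatorname{tr}S_lGS_jG$. This array is symmetric, and $0\le U_{lj}\le C/d_k$. Take $P=\Lambda_l\Lambda_l^*$ in (16). Then $\|P\|_F\le Cd_k^{-3/2}$. Also $\operatorname{tr}P=U_{lJ}+O(d_k^{-2})$, because $\|R-G\|_F\le C\|G\|_F/d_k$. Therefore
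$$\mathbb E_ke_k(l)-e_{k-1}(l)=U_{lJ}\,e+O(e^2/d_k+d_k^{-2}),\qquad \operatorname{Var}_ke_k(l)\le Cd_k^{-3}.\tag{17}$$

For the $a$-th diagonal entry of $F_0^*G_kF_0$, take $P=\lambda_a\lambda_a^*$, where $\lambda_a$ is the $a$-th column of $\Lambda_0$. By (14), $\sum_a\|\lambda_a\|^4\le Cd_k^{-3}$. So the increment of the whole diagonal has total conditional variance at most $Cd_k^{-3}$. Its conditional mean has Euclidean norm at most $Cd_k^{-3/2}(|e|+d_k^{-1/2})$.

Let $\xi_k$ be either $e_k(l)$ or the diagonal of $F_0^*(G_k-G_0)F_0$. Given $\pi$, Doob's decomposition writes $\xi_{k\wedge\tau}$ as a martingale $\mathcal M_k$ plus a drift of norm at most $\mathcal D_k$, where
$$\mathbb E\big[\|\mathcal M_k\|^2\,\big|\,\pi\big]\le\frac C{d_k^2},\qquad \mathcal D_k=\frac C{d_k}+C\sum_{i<k}\frac{\mathbf 1_{i<\tau}|e_i(\pi(i+1))|}{d_i}.\tag{18}$$

**Step 2: Stability.** Put $v_k^2=\mathbb E[\mathbf 1_{k<\tau}V_k]$. We claim that
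$$v_k\le C/d_k\qquad(0\le k<K).\tag{19}$$
Given the first $k$ steps, $\pi(k+1)$ is uniform on $\mathcal R_k$. So $v_k$ is the $L^2$ norm of $\mathbf 1_{k<\tau}e_k(\pi(k+1))$, and (18) gives
$$v_k\le C/d_k+C\sum_{i<k}v_i/d_i .$$
Suppose (19) is known for $K-k\ge Ld$. At most $Ld$ indices remain, each with a coefficient at most $C/d$. The discrete Gronwall inequality then gives (19) for them.

In case (a), no index satisfies $K-k\ge Ld$ once $L>\sqrt\chi$. So assume (b), and consider a step $k\le\tau$ with $r=K-k\ge Ld$. Then $d_k\asymp r$. Until $L$ is chosen, constants do not depend on it.

*Spectral information.* Let $\Sigma=\sum_{l\in\mathcal R_k}S_l\asymp(r/K)I$ and $\Pi=\Sigma^{1/2}R\Sigma^{1/2}$. By (12) and (13), $\Pi^{-1}-I$ is a sum of two nonnegative matrices, one of norm at most $Cd/r$ and one of rank less than $k$. Hence $\Pi\preceq I$, and at least $N-k\ge r-d$ eigenvalues of $\Pi$ are at least $(1+Cd/r)^{-1}$. Together with (11) and (iii), this gives
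$$\operatorname{tr}\Pi^2\ge r-Cd,\qquad \operatorname{tr}\Pi\le(1+C/r)(r+1+\zeta_{k-1})\le r+Cd .$$

For large $L$, the first inequality implies $\operatorname{tr}G^2\ge cK^2/r$. Moreover, $\sum_{j\in\mathcal R_{k-1}}S_j\preceq G^{-1}$. So for $l,j\in\mathcal R_{k-1}$,
$$U_{lj}\ge\frac{c_1}{r+1},\qquad \sum_{j\in\mathcal R_{k-1}}U_{lj}\le\operatorname{tr}S_lG\le1+\theta ,\tag{20}$$
where $c_1\in(0,1)$ does not depend on $\theta$. The two inequalities also show that
$$\tilde P=F_J^*(R-R\Sigma R)F_J=F_J^*\Sigma^{-1/2}(\Pi-\Pi^2)\Sigma^{-1/2}F_J\succeq0$$
satisfies $\operatorname{tr}\tilde P\le Cd/r$. Since $\|\tilde P\|\le C/r$, we get $\|\tilde P\|_F^2\le Cd/r^2$.

*The sum of the errors.* We have $\zeta_k-\zeta_{k-1}=-e+\Psi(\Lambda_J)-\Psi(\tilde P)$. Also
$$\operatorname{tr}\Lambda_J(I+\Lambda_J)^{-1}=\operatorname{tr}S_JG=1-1/x_J+e .$$
The term $e$ cancels, which leaves the exact identity
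$$\zeta_k-\zeta_{k-1}=(1-\varphi\alpha_k)+\frac{\varphi-1}{x_J}-\Psi(\tilde P).$$
Here $0\le1-\varphi\alpha_k\le\mathbf 1_{\alpha_k<1/2}$ and $1/x_J\le Cd/r$. By (15) and (16), the increment has conditional variance at most $Cd/r^2$. Its conditional mean is at most $C(d/r)|e|+C\sqrt d\,r^{-3/2}$ in absolute value.

Let $v_*$ be the maximum of $(K-k)v_k$ over $K-k\ge Ld$. It is finite by (ii). Summing over $r\ge Ld$ and applying Doob's inequality gives
$$\Big\|\max_{K-k\ge Ld}|\zeta_{k\wedge\tau}|\Big\|_{L^2}\le C+Cv_*/L .\tag{21}$$

*The mean square of the errors.* Write $e(l)=e_{k-1}(l)$ and $V=V_{k-1}$, and let sums run over $\mathcal R_{k-1}$. By (20),
$$\begin{aligned}\sum_{l,j}U_{lj}e(l)e(j)&=\sum_{l,j}U_{lj}e(l)^2-\frac12\sum_{l,j}U_{lj}\big(e(l)-e(j)\big)^2\\&\le(1+\theta-c_1)(r+1)V+\frac{c_1\zeta_{k-1}^2}{r+1}.\end{aligned}$$
Now condition only on the first $k-1$ steps. Expand $e_k(l)^2$ using (17), and average over the ordered pairs $l\ne J$ in $\mathcal R_{k-1}$. Since $|e(J)|\le\theta$ and $U_{ll}\ge0$, the conditional mean of $V_k$ is at most
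$$V+\frac2{r(r+1)}\sum_{l,j}U_{lj}e(l)e(j)+C\Big(\frac{\theta V}r+\frac{\sqrt V}{r^2}+\frac V{r^2}+\frac1{r^3}\Big).$$
Use $\sqrt V/r^2\le\theta V/r+1/(\theta r^3)$ and fix $\theta$ small. As $r$ is large, the bound becomes
$$\Big(1+\frac{2-c_1}r\Big)V+\frac{C(1+\zeta_{k-1}^2)}{r^3}.$$
Multiply by $r^2\mathbf 1_{k\le\tau}$ and take expectations:
$$r^2v_k^2\le\Big(1-\frac{c_1}{4r}\Big)(r+1)^2v_{k-1}^2+\frac Cr\big(1+\mathbb E\zeta_{(k-1)\wedge\tau}^2\big).$$
Since $v_0=0$, induction and (21) give $v_*^2\le C(1+v_*^2/L^2)$. Choosing $L$ large yields $v_*\le C$. This proves (19).

**Step 3: Conditions (ii) and (iii).** By (19), $\|\mathcal D_K\|_{L^2}\le C/d$. If (ii) fails at time $\tau$, then either $\mathcal D_K>\theta/2$, or for some $i$ the martingale attached to $l=\pi(i)$ exceeds $\theta/2$ in modulus before time $i$. By (18) and Doob's inequality, this has probability at most
$$C/d^2+C\sum_id_i^{-2}\le C/d .$$
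By (21), condition (iii) fails at time $\tau$ with probability at most $C/d^2$. By (15), the probability that $\alpha_k<1/2$ for some $k\le\tau$ is at most $C/d$.

Suppose we show that
$$\mathbb P\big(\text{(i) fails at time }\tau,\text{ and }\alpha_k\ge1/2\text{ for all }k\le\tau\big)\le C/d .\tag{22}$$
Take $\Omega=\{\tau=\infty,\ \min_k\alpha_k\ge1/2\}$. On this event $M_s=F_0^*G_KF_0$, so (i) gives $\|M_s\|\le C/d$, and (18) gives (7). Removing a further event of probability at most $C/d^2$ ensures $|\operatorname{tr}(M_s-\bar M_s)|\le1$. So (22) implies the theorem.

**Step 4: Condition (i).** On the event in (22), formula (13) gives, for $k\le\tau$,
$$G_k^{-1}\succeq m\Big(\rho I+\sum_{i\le k}y_{\pi(i)}y_{\pi(i)}^*\Big)+\sum_{l\in\mathcal R_k}S_l .\tag{23}$$
In case (a), $m\rho\ge c$, so (i) cannot fail if $C_0$ is large.

In case (b), the last sum is at least $c(K-k)I/K$. If $K-N\le bK\sqrt\rho$ for some $b\ge1$, then $m\rho\ge(1+b)^{-2}d/K$, and again (i) cannot fail for a suitable $C_0$. *The theorem is thus proved in this case, with constants that also depend on $b$.*

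There remains the case $q=K-N>K\sqrt\rho$. Here $q\le d\le2q$ and $m=K/d$. The last sum in (23) handles the indices with $K-k\ge q/4$. For the others, it suffices to prove, for any fixed ordering of the users, that
$$\mathbb P\Big(\lambda_{\min}\Big(\sum_{k\le K-q/4}y_ky_k^*\Big)<\frac{cq^2}{K^2}\Big)\le\frac Cq .\tag{24}$$

Let $k_1=N+\lceil q/2\rceil$ and $H=\sum_{k\le k_1}y_ky_k^*$. For $0<\eta\le1$, consider the system formed by these $k_1$ interferers, with noise $\rho_1=\eta q^2/K^2$ and $D_0=I$. It satisfies A2 and A3(b) with $2\chi$ in place of $\chi$. It falls under the case already proved, with $b=2/\sqrt\eta$. Its effective dimension is of order $q$ and its scale $m$ is of order $K/q$, uniformly in $\eta$. By that case and Lemma 1,
$$\operatorname{tr}(H+\rho_1I)^{-1}\le\Gamma:=C_1K^2/q$$
outside an event of probability $C_\eta/q$. The constant $C_1$ does not depend on $\eta$.

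Add $\lceil q/8\rceil$ further users to $H$, one at a time. We maintain a barrier $u<\lambda_{\min}(H)$ with $\operatorname{tr}(H-uI)^{-1}\le\Gamma$, starting from $u=-\rho_1$. Let $t=c_2q/K^2\le1/(2\Gamma)$ and $P=(H-(u+t)I)^{-1}$. Then $P\succ0$, $\operatorname{tr}P\le2\Gamma$ and $\operatorname{tr}P\le\Gamma+t\operatorname{tr}P^2$. By Sherman–Morrison, after adding $yy^*$ we may move the barrier to $u+t$ provided that
$$y^*P^2y\ge t\,(1+y^*Py)\operatorname{tr}P^2 .$$
Otherwise we leave it in place, which is always allowed.

By Lemma 2-(1) and the Paley–Zygmund and Markov inequalities, the bounds $y^*P^2y\ge c\operatorname{tr}P^2/K$ and $1+y^*Py\le CK/q$ hold together with conditional probability at least $c$. For small $c_2$, they permit the move. Hence, except with probability $e^{-cq}$, the barrier ends above $-\rho_1+c_3q^2/K^2$, where $c_3\in(0,1)$ does not depend on $\eta$. Taking $\eta=c_3/2$ proves (24), and so Theorem 1. ∎

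### C. Proof of Theorem 2-(1)

Let $x=(1+\delta_k)_{k=1}^K$. By (4),
$$[(I-A^{\mathsf T})x]_j=1+\frac\rho K\operatorname{tr}D_jT^2\ge1 .\tag{25}$$
The matrix $A$ has nonnegative entries. So its spectral radius is less than one, and $(I-A^{\mathsf T})^{-1}$ has nonnegative entries. By Lemma 2-(1),
$$\Theta^2=\frac1K\operatorname{Var}(w^*B_0^*TB_0w)+\frac{1+\vartheta}K\,g^{\mathsf T}\Delta^{-1}(I-A^{\mathsf T})^{-1}g .$$
The first term lies between $0$ and $Cm^2K^{-1}\operatorname{tr}D_0$.

In case (b), $g_j\asymp m^2$ and (25) is of order $1+\rho m^2$. Hence the second term is of order $m^3/(1+\rho m^2)\asymp m^2K/d$, by (5).

In case (a), $m\asymp1$, $d\asymp K$ and $g_j\le CK^{-1}\operatorname{tr}D_0$. So (25) gives $\Theta^2\le CK^{-1}\operatorname{tr}D_0$. Assumption A4 then gives $\Theta\asymp1$ and $\operatorname{tr}D_0\asymp K$.

In both cases $\bar\beta\asymp m$ by Lemma 1. ∎

### D. Proof of Theorem 2-(2) and (3)

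Since $\beta\ge0$, part 1 gives $Z\ge-C\sqrt d$. Hence $\mathcal E\ge\Phi(-C\sqrt d)$. For bounded $d$, the remaining claims follow from this and from $\mathcal E\le1$, $\mathcal L\le C$. So assume that $d$ is large. Write $M=M_0$, $\bar M=\bar M_0$ and $\sigma^2=\Theta^2/(Km^2)\asymp1/d$.

**Step 1: The conditional variance.** For $0\le t\le d$, put $s=t/(Km)$ and
$$f(t)=\operatorname{tr}M_s=\operatorname{tr}M(I+tM)^{-1},\qquad \bar f(t)=\operatorname{tr}\bar M_s .$$
Then $f'(0)=-\operatorname{tr}M^2$. On the event of Theorem 1 for $s=0$, we have $0\le f''\le2\|M\|^2\operatorname{tr}M\le C/d^2$.

The implicit function theorem applied to (4) gives $\partial_s\delta=-(I-A^{\mathsf T})^{-1}g$ at $s=0$. Therefore $\bar f'(0)=-\Upsilon/(Km^2)$.

To bound the curvature of $\bar f$, replicate the system. Replace $(N,K,B_k)$ by $(pN,pK,B_k\otimes I_p)$, with $p$ independent copies of each interferer. This leaves $m$, $\rho_*$ and $\operatorname{tr}\bar M_s$ unchanged and multiplies $d$ by $p$. At $s=t/(Km)$, the random trace of the new system is
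$$f_p(t)=\operatorname{tr}M^{(p)}(I+ptM^{(p)})^{-1}.$$
Let $p\to\infty$. By Theorem 1, $f_p(t)\to\bar f(t)$ in probability for each $t$, and $0\le f_p''\le C/d^2$ with probability tending to one. Thus $\bar f$ is convex and $\bar f(t)-Ct^2/d^2$ is concave on $[0,d]$.

Comparing difference quotients at $t=\sqrt d$ now gives
$$\Big|\operatorname{tr}M^2-\frac\Upsilon{Km^2}\Big|\le\frac{|f(0)-\bar f(0)|+|f(\sqrt d)-\bar f(\sqrt d)|}{\sqrt d}+\frac C{d^{3/2}} .$$
On the same event $\|M\|_F+\|\bar M\|_F\le Cd^{-1/2}$, so
$$\Big|\sum_a(M_{aa}^2-\bar M_{aa}^2)\Big|\le\frac C{\sqrt d}\Big(\sum_a(M_{aa}-\bar M_{aa})^2\Big)^{1/2}.$$

Let $\hat\sigma^2=\operatorname{Var}(w_0^*Mw_0\mid Y)$, $u=\operatorname{tr}(M-\bar M)/\sigma$ and $v=\hat\sigma/\sigma$. Apply Theorem 1 at $t=0$ and $t=\sqrt d$, then Lemma 2-(1) and Chebyshev's inequality. We obtain an event $\Omega'$, not depending on $w_0$, with $\mathbb P(\Omega'^c)\le C/d$. On it, $\|M\|\le C/d$, $\operatorname{tr}M\le C$ and $|v-1|\le1/2$. Moreover,
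$$\mathbb E\,\mathbf 1_{\Omega'}\Big(u^2+(v-1)^2+\sigma^{-2}\sum_a(M_{aa}-\bar M_{aa})^2\Big)\le\frac Cd .\tag{26}$$

**Step 2: Proof of (9).** On $\Omega'$ we have $Z=u+v\Xi$, where $\Xi$ is the centered quadratic form of $M/\hat\sigma$. Lemma 3 applies conditionally, with $\mu=Cd^{-1/2}$.

Passing from $\Xi$ to $u+v\Xi$ changes the Kolmogorov bound, and the conditional mean of $h_0$, by at most $C(|u|+|v-1|)$. Integration by parts gives $|\mathbb Eh_0(Z)|\le\mathcal E\int|h_0'|$. Hence, by (26),
$$\mathcal E+d^{-1/2}\asymp\mathbb E\big[\mathbf 1_{\Omega'}\ell(M/\hat\sigma)\big]+d^{-1/2}.$$
By (10) and (26), the right side is of order $\ell(\bar M/\sigma)+d^{-1/2}$.

We have $\bar M_{aa}\le C/K$ and $\operatorname{tr}\bar M\ge c$. So at least $cK$ diagonal entries are of order $1/K$, and $\ell(\bar M/\sigma)\asymp K\ell(\sqrt d/K)$. Replacing $X$ by $|W|^2=X+1$ turns this into $\mathcal L$, up to constant factors and an additive error $CK(\sqrt d/K)^3\le Cd^{-1/2}$. This proves (9).

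**Step 3: Gaussian entries.** The upper bound follows from (9). For the lower bound, diagonalize $M$. Given $Y$, the variable $Z$ is distributed as $u+\sum_i\nu_iX_i$, where the $\nu_i$ are the eigenvalues of $M/\sigma$ and the $X_i$ are independent copies of $X$.

On $\Omega'$ we have $0\le\nu_i\le Cd^{-1/2}$, $\sum\nu_i^2\asymp1$ and $\sum\nu_i\le C\sqrt d$. Since $\mathbb EX^3>0$, Cauchy–Schwarz shows that $\gamma=\mathbb EX^3\sum\nu_i^3\asymp d^{-1/2}$. Expanding the characteristic function gives, for $0\le t\le1$,
$$\mathbb E[\sin tZ\mid Y]=e^{-t^2/2}(tu-t^3\gamma/6)+O\big(u^2+(v-1)^2+1/d\big).$$
Choose $\psi\in C_c^\infty(0,1)$ with $\int\psi(t)te^{-t^2/2}dt=0$ and $\int\psi(t)t^3e^{-t^2/2}dt\ne0$. Then $h_1(x)=\int\psi(t)\sin(tx)\,dt$ is an odd Schwartz function, and (26) gives
$$C\mathcal E\ge|\mathbb Eh_1(Z)|\ge cd^{-1/2}-C/d .$$
Theorem 2 is proved. ∎

## Appendix

### A. Proof of Lemma 1

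System (4) defines a continuous map of $\prod_k[0,\operatorname{tr}D_k/(K\rho)]$ into itself. A solution therefore exists by Brouwer's theorem. Suppose two solutions satisfy $t=\max_k(1+\delta_k')/(1+\delta_k)>1$. Then $T_s'\preceq tT_s$, so $1+\delta_k'\le1+t\delta_k<t(1+\delta_k)$ for all $k$, a contradiction. Uniqueness follows by symmetry.

In case (a), $m\asymp1$ and the estimates are immediate. In case (b), put $m'=1+\frac1K\operatorname{tr}T_s$ and $\rho'=\rho+s$. Then $1+\delta_k\asymp m'$ and $\rho'm'\le C$, so (4) gives $T_s\asymp m'I$. Define
$$a=\operatorname{tr}(\rho I+sD_0)T_s\asymp K\rho'm',\qquad b=\sum_k(1+\delta_k)^{-1}\asymp K/m' .$$
Taking the trace of $T_s^{-1}T_s$ in (4) gives $a-b=N-K$. Hence
$$\max(a,b)\asymp|a-b|+\sqrt{ab}\asymp|N-K|+K\sqrt{\rho'}\asymp d .$$
If $N\ge K$, the maximum is $a$ and $\rho'\asymp\rho$. If $N<K$, it is $b$. In both cases $m'\asymp m$. ∎

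### B. Proof of Lemma 2

Part 1 follows by expanding the square. Part 2 follows from it with $P=B^*B$.

For part 3, split the form into its diagonal and off-diagonal parts. For $u\ge0$ we have $\mathbb Ee^{-uX}\le e^{u^2\mathbb E|W|^4/2}$. So the centered diagonal part is below $-t/2$ with probability at most $\exp(-ct^2/\|P\|_F^2)$.

The off-diagonal part is $2\operatorname{Re}\sum_a\bar W_a\sum_{b<a}P_{ab}W_b$. For martingale differences, the Burkholder and Minkowski inequalities give $\|\sum\xi_i\|_{L^4}^2\le C\sum\|\xi_i\|_{L^4}^2$. Applying this twice bounds the $L^4$ norm of the off-diagonal part by $C\|P\|_F$. Markov's inequality concludes the proof. ∎

### C. Proof of Lemma 3

Since $\ell(P)\le1$ and $h_0$ is bounded, we may assume that $\mu$ is small. Let $H$ be the off-diagonal part of $P$, so that $\|H\|\le\mu$. Let $\mu_a=P_{aa}$, except that $\mu_a=0$ if $X=0$ almost surely. Define
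$$L_a=(Hw)_a,\qquad p_a=\mu_a(|W_a|^2-1),\qquad q_a=\operatorname{Re}(\bar W_aL_a),$$
$$\xi_a=p_a+2q_a,\qquad \eta_a=p_a+q_a,\qquad r_a^2=\mu_a^2+\sum_b|H_{ab}|^2 .$$
Then $\Xi=\sum_a\eta_a$. Neither $L_a$ nor $\Xi_a=\Xi-\xi_a$ depends on $W_a$. Moreover,
$$r_a\le\mu,\qquad \mathbb E\xi_a^2\asymp r_a^2,\qquad \sum_ar_a^2\asymp1,\qquad \|L_a\|_{L^4}\le Cr_a .\tag{27}$$
Indices with $r_a=0$ contribute nothing and are discarded. Primes on $p_a,\xi_a,\eta_a$ mean that $W_a$ is replaced by an independent copy.

**Step 1: A weighted concentration inequality.** Let $\lambda=\sum_bc_bW_b$ with $\sum|c_b|^2\le1$. We claim that, for all $y\in\mathbb R$ and $t\ge0$,
$$\mathbb E\big[(1+|\lambda|^2)\,\mathbf 1\{|\Xi-y|\le t(1+|\lambda|)\}\big]\le C\min(1,t+\mu).\tag{28}$$
The proof uses only (27) and $\|H\|\le\mu$, so it applies to each $\Xi_a$ as well. The left side is at most $2$, so only the bound $C(t+\mu)$ needs proof.

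Split the indices into sets $I_1,I_2$, each with $\sum r_b^2\ge c$, and split $\lambda=\lambda_1+\lambda_2$ accordingly. Since $|\lambda|\le2\max_i|\lambda_i|$, we may assume that $\lambda$ involves only $I_1$.

Let $\mathcal A$ be the event in (28) and $\omega=1+|\lambda|^2$. Let $\varepsilon=C_2\mu$, with $C_2$ chosen below, and $t'=t(1+|\lambda|)+\varepsilon$. Let $\gamma(x)$ be $x-y$ truncated to $[-t',t']$. For $b\in I_2$, put $\Delta_b=\xi_b-\xi_b'$. Exchanging $W_b$ and $W_b'$ gives
$$2\,\mathbb E[\omega\xi_b\gamma(\Xi)]=\mathbb E\big[\omega\Delta_b\big(\gamma(\Xi)-\gamma(\Xi-\Delta_b)\big)\big]\ge\mathbb E\big[\omega\mathbf 1_{\mathcal A}\psi(\Delta_b)\big],$$
where $\psi(x)=\int_0^{|x|}\min(u,\varepsilon)\,du$. Since $\psi$ is even and convex,
$$\mathbb E[\psi(\Delta_b)\mid w]\ge\mathbb E\big[\psi\big((\xi_b'-\xi_b'')/2\big)\,\big|\,w\big]=:\phi_b(L_b).$$
With $V=\sum_{b\in I_2}\phi_b(L_b)$, we obtain
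$$\mathbb E[\omega\mathbf 1_{\mathcal A}V]\le2\,\mathbb E\Big[\omega t'\Big|\sum_{b\in I_2}\xi_b\Big|\Big]\le C(t+\varepsilon).\tag{29}$$
For the last bound, condition on $w_{I_1}$. The sum then has $L^2$ norm at most $C(1+\|H_{I_2I_1}w_{I_1}\|)$. Apply Hölder's inequality with exponents $4/3$ and $4$, and Lemma 2-(2).

Each $(\xi_b'-\xi_b'')/r_b$ is the sum of a term dominated by $|X'-X''|$ and a term bounded in $L^4$. The squares of these variables are therefore uniformly integrable. By (27), $\mathbb EV\ge c$ once $C_2$ is large.

To bound $\operatorname{Var}V$, identify $\mathbb C$ with $\mathbb R^2$. The gradient $\nabla\phi_b$ is $C$-Lipschitz, and $|\nabla\phi_b(L)|\le C(\mu_b+|L|)$. As a function of $w$, $V$ has gradient $H(\mathbf 1_{b\in I_2}\nabla\phi_b(L_b))_b$. Thus $\mathbb E\|\nabla V\|^2\le C\mu^2$, and $\nabla_aV$ is $Cr_a^2$-Lipschitz in $W_a$. The Efron–Stein inequality and a Taylor expansion at $W_a=0$ give
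$$\operatorname{Var}V\le C\sum_a\Big(\mathbb E\big|\nabla_aV|_{W_a=0}\big|^2+r_a^4\Big)\le C\,\mathbb E\|\nabla V\|^2+C\sum_ar_a^4\le C\mu^2 .$$
Hence $\mathbb E[\omega\mathbf 1\{V<\mathbb EV/2\}]\le C\mu$ by Cauchy–Schwarz. Together with (29), this proves (28).

**Step 2: The upper bound.** Let
$$t_a=\mathbb E[\eta_a'\xi_a'\mid w]=\mu_a^2\mathbb EX^2+3\mu_a\operatorname{Re}\big(\mathbb E[X\bar W]L_a\big)+(1+\vartheta)|L_a|^2 .$$
The sum $\sum_at_a$ has mean $1$. Its variance is at most $C\|H\|^2\sum_a\mu_a^2+C\|H^2\|_F^2\le C\mu^2$.

Let $U$ be independent and uniform on $[0,1]$. For Lipschitz $f$ we have $\mathbb E[\eta_af(\Xi_a)]=0$, and therefore
$$\mathbb E[\Xi f(\Xi)-f'(\Xi)]=\sum_a\mathbb E\big[\eta_a'\xi_a'\big(f'(\Xi_a+U\xi_a')-f'(\Xi_a+\xi_a)\big)\big]+O(\mu\|f'\|_\infty).\tag{30}$$
Take the bounded solution of $f'(x)-xf(x)=\mathbf 1_{x\le z}-\Phi(z)$. By [16, Lemma 2.3], $|f'|\le1$, and $xf(x)$ is increasing and bounded by $1$ in modulus. So $f'$ has total variation at most $3$. If $\nu$ is its variation measure, the difference of derivatives in (30) is at most
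$$\int\mathbf 1\{|\Xi_a-y|\le|\xi_a|+|\xi_a'|\}\,\nu(dy).$$

Put $\lambda=L_a/r_a$ and $\omega_a=|p_a|+|p_a'|+r_a(|W_a|+|W_a'|)$. Then
$$|\xi_a|+|\xi_a'|\le2\omega_a(1+|\lambda|),\qquad |\eta_a'\xi_a'|\le C\omega_a^2(1+|\lambda|^2).$$
Apply (28) to $\Xi_a$, given $(W_a,W_a')$. The $a$-th term of (30) is at most
$$C\,\mathbb E\big[\omega_a^2\min(1,\omega_a+\mu)\big]\le C\big(\ell(\mu_a)+\mu r_a^2\big)$$
in absolute value. Summing over $a$ proves the upper bound.

**Step 3: The lower bound.** Take $f(x)=e^{-(x+2)^2/2}$, so that $h_0=xf-f'$. In (30), replacing $f'(\Xi_a+\xi_a)$ by $f'(\Xi_a)$ costs at most $Cr_a^3$. Hence
$$\mathbb Eh_0(\Xi)=\sum_a\mathbb E[\eta_aR_a(\xi_a)]+O(\mu),\qquad R_a(u)=f(\Xi_a+u)-f(\Xi_a)-uf'(\Xi_a).$$
We have $R_a(0)=0$ and $|R_a'(u)|\le C\min(1,|u|)$. It follows that
$$|\eta_aR_a(\xi_a)-p_aR_a(p_a)|\le C\big(|p_aq_a|\min(1,|p_a|)+|p_a|q_a^2+|q_a|^3\big).$$
For any $\epsilon>0$,
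$$|pq|\min(1,|p|)\le\epsilon p^2\min(1,|p|)+\epsilon^{-2}|q|^3 .$$
So the preceding error has mean at most $C\epsilon\,\ell(\mu_a)+C_\epsilon r_a^3$.

Next, $\ell(P)\le C\,\mathbb E[X^2\min(1,\mu|X|)]$, which tends to $0$ with $\mu$. Also $\|\xi_a\|_{L^2}\le C\mu$. By Step 2, each $\Xi_a$ is therefore within $\epsilon$ of $\mathcal N(0,1)$ in Kolmogorov distance once $\mu$ is small.

The function $x\mapsto f(x+u)-f(x)-uf'(x)$ has total variation at most $C|u|\min(1,|u|)$, and $p_a$ is independent of $\Xi_a$. Replacing $\Xi_a$ by a standard normal variable thus changes $\mathbb E[p_aR_a(p_a)]$ by at most $C\epsilon\,\ell(\mu_a)$. The result is $\mathbb E[p_a\bar R(p_a)]$, where
$$\bar R(u)=\bar f(u)-\bar f(0)-u\bar f'(0),\qquad \bar f(u)=2^{-1/2}e^{-(u+2)^2/4}.$$
Since $\bar f''>0$ on $[0,\infty)$, we have $\bar R(u)\ge cu\min(1,u)$ for $u\ge0$. When $p_a<0$, we have $|p_a|\le\mu_a$. Therefore
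$$\mathbb E[p_a\bar R(p_a)]\ge c\,\ell(\mu_a)-C\mu_a^3 .$$
Choose $\epsilon$ small and sum over $a$. This gives $\mathbb Eh_0(\Xi)\ge c\,\ell(P)-C\mu$. ∎
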